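\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\s}{\mathbf{s}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\own}{\mathrm{OWN}}
\newcommand{\oth}{\mathrm{OTH}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{observation}{Observation}[section]
\allowdisplaybreaks

\title{Constant Approximation for Interdependent\\ Unit-Demand Valuations without Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a combinatorial auction with interdependent values, a bidder's value for each item depends on the private signals of all bidders. Eden, Feldman, Fiat, Goldner and Karlin (2019) gave a truthful constant approximation to the optimal welfare for valuations that are submodular over signals (SOS) and also \emph{separable}. Without separability their guarantee degrades with the number of possible signals. They asked whether separability is needed, a question that was open even for unit-demand bidders with single-dimensional signals. We settle this case: separability is not needed. We give a universally truthful, polynomial-time, constant-factor approximation, which applies more generally to weighted matroid rank valuations.
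\end{abstract}

\section{Introduction}

In the interdependent values model~\cite{MW82,Wilson69}, each bidder $i$ holds a private signal $s_i$, and her values are publicly known functions of the whole profile $\s=(s_1,\dots,s_n)$. Think of firms that compete for several drilling sites. Each firm can operate one site, and each has its own forecast of the price of oil. What a site is worth to a firm depends on all the forecasts, in a way that differs from site to site. Truthful welfare maximization is impossible in this model outside of special cases~\cite{DM00,JM01}, so it is natural to ask for approximation.

\citet{EFFGK19} showed that diminishing returns to information make this possible. For valuations that are \emph{submodular over signals} (SOS), they obtain a $4$-approximation in every downward-closed single-parameter setting. They obtain the same factor for combinatorial auctions, but only if the valuations are also \emph{separable}: each value must be the sum of a function of the bidder's own signal and a function of the other signals. This is a strong requirement. It says that the effect of a bidder's information never depends on what the others know, and it excludes basic SOS functions such as $\max_j s_j$ and $\sqrt{s_1+\dots+s_n}$.

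Much less is known without separability. If each signal is a single number with $k$ possible values, the best published guarantees are $k+3$ for SOS valuations and $O(\log k)$ for a stronger condition~\cite{EFFGK19}. Both are vacuous for real-valued signals. The more recent truthful mechanism for matching markets of \citet{FMMR25} again assumes separability. \citet{EFFGK19} asked whether this assumption is necessary for a constant factor, and singled out single-dimensional signals and unit-demand bidders as cases in which the answer was unknown. We address the question for these bidders and signals.
\begin{quotation}
\emph{Is there a truthful constant approximation for unit-demand bidders with single-dimensional signals, when the valuations are SOS but not separable?}
\end{quotation}
The answer is yes.

\medskip
\noindent\textbf{Main Theorem.} For any number of unit-demand bidders and heterogeneous items, with single-dimensional signals and monotone SOS item values, there is a polynomial-time truthful mechanism whose expected welfare is a constant fraction of the optimum.
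\medskip

The constant does not depend on the number of bidders, items or signal values. The theorem extends in two directions. A bidder may be additive subject to an arbitrary matroid constraint, of which unit demand is the rank-one case. The mechanism can also be made universally truthful, at the cost of a larger constant. Randomization and approximation are both unavoidable, already for one item: deterministic mechanisms have unbounded ratio, and randomized ones cannot beat $2$~\cite{EFFGK19}. We have not optimized our constants, and we do not resolve the question for multi-dimensional signals or for arbitrary valuations over bundles.

Our main tool is the \emph{candidate filtering} idea of \citet{EFGMM23}, which was developed to sell one item to bidders with private valuation functions. There, each bidder is tested against a random threshold built from the other bidders' values with her own signal removed. Several bidders may pass, but the expected number who do is bounded, so scaling down the passing probabilities gives a feasible mechanism. We use this idea to sell an \emph{option} on each item, and we shape the random threshold so that enough options are exercised.

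\subsection{Related Work}

The closest results are those of \citet{EFFGK19} and \citet{FMMR25} described above. The latter obtain, among other results, a truthful $4e$-competitive secretary mechanism for matching with separable valuations. For a single item and public SOS valuations, the factor $4$ has been improved in~\cite{AT21,LSZ22}, and \citet{Feldman26} shows that $3$ is tight for universally truthful mechanisms. \citet{LMX26} study the complexity of computing optimal mechanisms.

Private valuation functions were introduced by \citet{EGZ22}. \citet{EFGMM23} gave the first constant approximation for SOS valuations in that model, for one item or identical items. \citet{EFMM24} improved the single-item constant by replacing random tie-breaking with an eating process. Our clearing price is a quadratic variant of that process.

We borrow two further ideas. Using the signals of a random set of sure losers is due to~\cite{EFFGK19}. Running a greedy algorithm in which a coin decides whether a bidder is only simulated or is actually served is familiar from secretary and sample-based algorithms, in particular those of \citet{KP09} and \citet{DKLRS24}.

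\subsection{Organization}

Section~\ref{sec:prelim} presents the model. Section~\ref{sec:ideas} explains why the natural attempts fail and how our mechanism avoids their problems. Section~\ref{sec:main} proves the main theorem for matroid bidders, and Section~\ref{sec:universal} makes the mechanism universally truthful.

\section{Model and Preliminaries}\label{sec:prelim}

\subsection{Interdependent Valuations and Truthful Mechanisms}

There are $n$ bidders and $m$ items. Bidder $i$ has a private signal $s_i\in S_i\subseteq\R_+$, where $0\in S_i$. For $B\subseteq[n]$, we write $\s^{-B}$ for the profile obtained from $\s$ by replacing the signals in $B$ with $0$, and we abbreviate $\s^{-\{i\}}$ to $\s^{-i}$. As usual, $(\theta,\s_{-i})$ is $\s$ with $s_i$ replaced by $\theta$.

Bidder $i$ has a public value function $v_{ig}:S_1\times\dots\times S_n\to\R_+$ for each item $g$, and a public matroid on the items. Her value for a bundle $T$ is
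\[
v_i(T,\s)=\max\Big\{\sum_{g\in I}v_{ig}(\s)\;:\; I\subseteq T \text{ independent in her matroid}\Big\}.
\]
She is \emph{unit-demand} if the independent sets are those of size at most one. A mechanism maps reported signals to random disjoint bundles and payments, and utilities are quasi-linear. We denote by $\OPT$ the maximum of $\sum_i v_i(T_i,\s)$ over disjoint bundles. A mechanism is an \emph{$\alpha$-approximation} if its expected welfare is at least $\OPT/\alpha$ at every profile.

\begin{definition}[Truthfulness]
A mechanism is \emph{truthful} (ex-post incentive compatible and individually rational) if, at every profile where the others report their true signals, each bidder maximizes her expected utility by reporting her true signal, and this utility is non-negative. It is \emph{universally truthful} if this holds for every outcome of its coins.
\end{definition}

Given prices $\pi_{ig}\in[0,\infty]$, the \emph{demand} of bidder $i$ at profile $\s$ is computed greedily. Scan the items with $v_{ig}(\s)>\pi_{ig}$ in decreasing order of $v_{ig}(\s)-\pi_{ig}$, breaking ties by index, and keep each item that preserves independence. This bundle maximizes her utility, which gives the following standard sufficient condition.

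\begin{observation}\label{obs:posted}
Suppose that for each bidder $i$ there is a random price vector whose distribution does not depend on her report, and that her bundle and payment are distributed as her demand (at the reported profile) and its price. Then the mechanism is truthful. If for every outcome of the coins the price vector is independent of her report, and she receives her demand and pays its price, then the mechanism is universally truthful.
\end{observation}

\subsection{Properties of Valuations over Signals}

We assume throughout that each $v_{ig}$ is non-decreasing in every signal and satisfies the following condition. We assume nothing about the values of larger bundles as functions of the signals.

\begin{definition}[SOS~\cite{EFFGK19}]
A function $v$ is \emph{submodular over signals} if for every $i$ and all profiles $\s\ge\mathbf t$ (coordinatewise),
$v(s_i,\s_{-i})-v(t_i,\s_{-i})\le v(s_i,\mathbf t_{-i})-v(t_i,\mathbf t_{-i})$.
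\end{definition}

The next lemma combines the self-bounding property used in~\cite{EFGMM23} (take $B$ to be a singleton) with the sampling property used in~\cite{EFFGK19} (take $B$ at random).

\begin{lemma}\label{lem:sos}
For every non-negative monotone SOS function $v$ and every profile $\s$, there are $\mu_1,\dots,\mu_n\ge0$ with $\sum_i\mu_i\le v(\s)$ such that $v(\s)-v(\s^{-B})\le\sum_{i\in B}\mu_i$ for all $B\subseteq[n]$. In particular, if $B$ contains each bidder with probability at most $q$, then $\E[v(\s)-v(\s^{-B})]\le q\,v(\s)$.
\end{lemma}
\begin{proof}
Let $\mu_i=v(s_1,\dots,s_i,0,\dots,0)-v(s_1,\dots,s_{i-1},0,\dots,0)$. These numbers are non-negative and sum to $v(\s)-v(\zero)$. Starting from $\s^{-B}$, restore the signals of $B$ in increasing order of index. When $s_i$ is restored, $s_1,\dots,s_{i-1}$ are all present, so by SOS the value increases by at most $\mu_i$.
\end{proof}

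We call $\tilde v_{ig}(\theta)=v_{ig}(\theta,\zero_{-i})$ the \emph{stand-alone value} of $i$ for $g$. Fix an optimal allocation $(O_1,\dots,O_n)$ at $\s$ in which every $O_i$ is independent. SOS gives $v_{ig}(\s)\le\tilde v_{ig}(s_i)+v_{ig}(\s^{-i})$, and therefore
\begin{equation}\label{eq:split}
\OPT\le\own+\oth,\qquad\text{where}\quad
\own=\sum_i\sum_{g\in O_i}\tilde v_{ig}(s_i),\quad
\oth=\sum_i\sum_{g\in O_i}v_{ig}(\s^{-i}).
\end{equation}

\section{Main Ideas of Our Techniques}\label{sec:ideas}

\paragraph{Starting point: separable valuations.}
The mechanism of~\cite{EFFGK19} hides the signals of potential winners from one another and runs VCG on the resulting estimates. Under separability, an estimate differs from the true value by an amount that does not depend on the bidder's own signal, and payments can absorb the difference. Without separability they cannot.

\begin{example}
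Bidder $1$ has $v_{1a}=10\max(s_1,s_2)$ and $v_{1b}=1+s_1$, with binary signals. Let $s_2=1$ be hidden, and suppose that nobody else wants $a$ or $b$. The estimates give her $b$ when $s_1=0$ and $a$ when $s_1=1$. Her true preference for $a$ over $b$ is $9$ in the first case and $8$ in the second, so no payments implement this rule.
\end{example}

The difficulty is that a bidder chooses between items according to her \emph{true} values, which depend on the other winners' signals. The term $\oth$ in~\eqref{eq:split} is easy to approximate without any reports from the winners. The problem is $\own$.

\paragraph{First attempt: an option on every item.}
Sell each item separately by candidate filtering, but treat a win as an option to buy at the threshold price. Each bidder then exercises the options she likes best. This is truthful and feasible, whatever her preferences among the items are. However, a unit-demand bidder can collect many options and exercise only one.

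\begin{example}
There are $n$ items. Bidder $1$ values all of them at $\sqrt n$, and each bidder $i\ge2$ values only item $i$, at $1$. For large $n$, bidder $1$ receives every option that is sold. The welfare is at most $\sqrt n$, while $\OPT\ge n$.
\end{example}

\paragraph{Second attempt: shortlists.}
We therefore let a unit-demand bidder compete for only one item at each \emph{level} $\lambda\in\{\dots,\frac12,1,2,4,\dots\}$. Her shortlist cannot depend on her report. Here we use the fact that her signal is a single number. As it grows, the items reach stand-alone value $\lambda$ in a publicly known order. We shortlist the first of them that has not been claimed by a random sample of other bidders. If any unclaimed item is worth $\lambda$ to her, then so is this one.

One obstacle remains. When an item is contested, its option price is close to the winner's value. She may then abandon it for a much cheaper item that leaves her slightly more utility. Suppose that a bidder whose value exceeds the price by a fraction $x$ wins the option with probability about $x$, as happens under the random rounding of~\cite{EFGMM23}. At level $\lambda$, her utility from the option is about $x\lambda$, and so is the expected welfare at stake. An alternative of utility $D$ can thus waste welfare $D$ at \emph{each} level above $D$, and there may be arbitrarily many such levels.

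\paragraph{Final solution: quadratic thresholds.}
We draw the threshold so that she wins with probability about $x^2$ instead. If she abandons the option then $x\lambda\lesssim D$, so the welfare at stake is $x^2\lambda\lesssim\min(\lambda,D^2/\lambda)$. Summed over all levels this is $O(D)$, which the alternative itself pays for. We then have to show that the expected number of candidates is still bounded under these thresholds.

\section{Constant Approximation for Matroid Bidders}\label{sec:main}

\begin{theorem}\label{thm:main}
For bidders with weighted matroid rank valuations, single-dimensional signals and monotone SOS item values, there is a truthful $1192$-approximation mechanism. It can be implemented in polynomial time.
\end{theorem}

We start with some notation. The \emph{levels} are the numbers $\lambda=2^c$ with $c\in\mathbb Z$. A \emph{shortlist system} specifies an independent set $L_i(\lambda)$ for each bidder $i$ and level $\lambda$. Given such a system, we convert values into \emph{bids} by
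\begin{equation}\label{eq:bid}
\zeta_{ig}(w)=\sup\Big\{\min\big(\sqrt\lambda,\;w/\sqrt\lambda\big)\;:\;g\in L_i(\lambda)\Big\},\qquad z_{ig}=\zeta_{ig}(v_{ig}(\s)),
\end{equation}
where $\sup\emptyset=0$. Bids are on the scale of square roots of values. Note that $\zeta_{ig}(w)$ is non-decreasing and $\zeta_{ig}(w)/w$ is non-increasing. If $z_{ig}>0$, the supremum is attained at some level $\lambda_{ig}$, and
\begin{equation}\label{eq:level}
z_{ig}\le\sqrt{\lambda_{ig}},\qquad v_{ig}(\s)\ge z_{ig}\sqrt{\lambda_{ig}}\ge z_{ig}^2 .
\end{equation}

\begin{definition}[Clearing price]
The \emph{clearing price} of a non-negative vector $(z_j)_j$ is the unique $p\ge0$ with $\sum_j\big((z_j-p)^+\big)^2=p^2$. For $B\subseteq[n]$, let $p_g^B$ be the clearing price of the bids $\zeta_{jg}(v_{jg}(\s^{-B}))$ for $j\notin B$. Let $p_g=p_g^\emptyset$ and $y_{ig}=(z_{ig}-p_g)^+$.
\end{definition}

The clearing price is monotone in the bids, so $p_g^B\le p_g$, and $p_g^B$ does not depend on the signals in $B$. Since $z_{ig}-p_g\le p_g$ for every $i$,
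\begin{equation}\label{eq:clear}
\sum_i y_{ig}^2=p_g^2\ge\tfrac14\max_i z_{ig}^2 .
\end{equation}

Finally, for a level $\lambda$, the sets $K_i(\lambda,\theta)=\{g:\tilde v_{ig}(\theta)\ge\lambda\}$ grow with $\theta$. Hence there is an ordering of the items, depending only on $i$ and $\lambda$, of which all these sets are prefixes. We fix one and call it the \emph{$(i,\lambda)$-order}.

Our mechanism builds the shortlists, sells at most one option per item, and lets the bidders choose. All quantities are computed at the reported profile.

\begin{algorithm}[ht]
\begin{enumerate}
\item \textbf{Shortlists.} Set $Z(\lambda)=\emptyset$ for every level. For $i=1,\dots,n$:
\begin{enumerate}
\item For every $\lambda$, let $L_i(\lambda)$ be the independent set obtained greedily from the items outside $Z(\lambda)$, scanned in the $(i,\lambda)$-order. Let $H_i(\lambda)=L_i(\lambda)\cap K_i(\lambda,s_i)$.
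\item With probability $1/2$, declare $i$ a \emph{scout}. In that case, for every $\lambda$, add $H_i(\lambda)$ to $Z(\lambda)$ and reset $L_i(\lambda)$ to $\emptyset$.
\end{enumerate}
\item \textbf{Options.} Let $R\in[0,1]$ be distributed as $\Pr[R\le r]=r^2$. Independently for each item $g$:
\begin{enumerate}
\item Bidder $i$ is a \emph{candidate} if $z_{ig}>t_{ig}$, where $t_{ig}=(1+R)\,p_g^{\{i\}}$. Let $c_{ig}$ be the probability of this event.
\item Select at most one bidder, choosing $i$ with probability $c_{ig}/7$.
\item If $i$ is selected, draw $R$ conditioned on her being a candidate, and give her an option on $g$ at the price
$\pi_{ig}=\inf\big\{t_{ig}\sqrt\lambda\;:\;g\in L_i(\lambda),\ \sqrt\lambda>t_{ig}\big\}$.
\end{enumerate}
\item \textbf{Exercise.} Each bidder receives her demand among the options she holds, and pays the prices of the items she receives.
\end{enumerate}
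\floatname{algorithm}{Mechanism}
\renewcommand{\thealgorithm}{SCF}
\caption{\textbf{Shortlisted Candidate Filtering}.}\label{alg:scf}
\end{algorithm}

Step 2(b) requires $\sum_i c_{ig}\le7$, which we prove in Section~\ref{sec:feasible}. Given this, no item is allocated twice. We first establish truthfulness and then bound the welfare.

\begin{lemma}\label{lem:truthful}
Mechanism~\ref{alg:scf} is truthful.
\end{lemma}
\begin{proof}
Fix the coins of Step 1. Scouts have empty shortlists and bid $0$, so they receive nothing, whatever they report. The shortlists depend only on the scouts' reports.

Consider a bidder $i$ who is not a scout. Independently for each item $g$, with probability $1/7$ draw $R$ unconditionally and post the price $\pi_{ig}$ of Step 2(c), where $\inf\emptyset=\infty$. Otherwise post the price $\infty$. The distribution of these prices does not depend on $s_i$. By~\eqref{eq:bid}, $z_{ig}>t_{ig}$ holds if and only if $v_{ig}(\s)>\pi_{ig}$. So the options she holds, together with their prices, are distributed exactly as the items posted strictly below her values. Her demand uses only such items, and Observation~\ref{obs:posted} applies.
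\end{proof}

The welfare analysis uses only one property of Step 2, which we isolate for use in Section~\ref{sec:universal}.

\begin{definition}[Margin property]
A rule for selling options has the \emph{$C$-margin property} if, for every shortlist system and profile, it treats the items independently, and whenever $y_{ig}>0$, with probability at least $y_{ig}^2/(C z_{ig}^2)$ bidder $i$ holds an option on $g$ with
\[
v_{ig}(\s)-\pi_{ig}\ \ge\ \tfrac13\,y_{ig}\sqrt{\lambda_{ig}} .
\]
\end{definition}

\begin{lemma}\label{lem:margin}
Step 2 has the $(63/4)$-margin property.
\end{lemma}
\begin{proof}
Drop the subscripts $i,g$, so that $z=p+y$. If $R\le 2y/(3z)$, then
$t\le(1+R)p\le p+2y/3=z-y/3$.
So $i$ is a candidate and $t<\sqrt\lambda$, and by~\eqref{eq:level},
$\pi\le t\sqrt\lambda\le v(\s)-y\sqrt\lambda/3$.
The probability that $i$ is selected and $R$ lies in this range is $\frac17\cdot\frac{4y^2}{9z^2}$.
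\end{proof}

\begin{lemma}\label{lem:welfare}
Fix a shortlist system. If options are sold by a rule with the $C$-margin property and exercised as in Step 3, then the expected welfare is at least
$\frac1{4(C+9)}\sum_g\max_i z_{ig}^2$.
\end{lemma}
\begin{proof}
Fix a bidder, drop her index, and let $W$ be the value of the bundle she receives. We show that
\begin{equation}\label{eq:perbidder}
\sum_g y_g^2\le(C+9)\,\E[W].
\end{equation}
Summing over bidders and applying~\eqref{eq:clear} then proves the lemma.

Let her \emph{gain} $e_g$ be $v_g(\s)-\pi_g$ if she holds an option on $g$, and $0$ otherwise. The gains are independent. For an item with $y_g>0$, let $b_g=y_g\sqrt{\lambda_g}/3$, and call $g$ \emph{blocked} if it is spanned in her matroid by $\{h\ne g:e_h\ge b_g\}$. This event is independent of $e_g$. All sums over $g$ below range over the items with $y_g>0$.

\emph{Items that are not blocked.} If $e_g\ge b_g$ and $g$ is not blocked, then the items scanned before $g$ do not span it, so $g$ is in her demand. By the margin property and $v_g(\s)\ge z_g^2$,
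\begin{equation}\label{eq:unblocked}
\E[W]\ \ge\ \sum_g v_g(\s)\Pr[e_g\ge b_g]\Pr[g\text{ not blocked}]\ \ge\ \frac1C\sum_g y_g^2\Pr[g\text{ not blocked}].
\end{equation}

\emph{Items that are blocked.} Fix a realization of the gains. Let $d_1\ge d_2\ge\dots$ be the gains of the items in her demand, so that $\sum_k d_k\le W$. For a level $\lambda$, let $g_1,g_2,\dots$ be the blocked items with $\lambda_g=\lambda$, in decreasing order of $b_g$. They lie in $L(\lambda)$ and so are independent. The items $g_1,\dots,g_k$ are all spanned by $\{h:e_h\ge b_{g_k}\}$, so this set has rank at least $k$. The greedy algorithm picks a basis of this set, and hence $d_k\ge b_{g_k}$. Together with $y_g\le z_g\le\sqrt\lambda$, this gives
\[
y_{g_k}^2\le\min\big(\lambda,\ (3d_k)^2/\lambda\big).
\]
For any $D>0$, let $\lambda_0$ be the level in $(D/2,D]$. Then
$\sum_\lambda\min(\lambda,D^2/\lambda)=2\lambda_0+D^2/\lambda_0\le3D$.
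Summing over $\lambda$ and $k$ therefore yields $\sum_{g\text{ blocked}}y_g^2\le9\sum_k d_k\le9W$. Taking expectations and adding $C$ times~\eqref{eq:unblocked} proves~\eqref{eq:perbidder}.
\end{proof}

\subsection{The Mechanism is Feasible}\label{sec:feasible}

Each bidder faces a lower price than $p_g$, because her signal is removed from her rivals' bids. We first show that the clearing price is self-bounding, so that these discounts are small in total.

\begin{lemma}\label{lem:price}
For every shortlist system, profile and item $g$, there are $\delta_1,\dots,\delta_n\ge0$ with $\sum_i\delta_i\le2$ such that $p_g^B\ge\big(1-\sum_{i\in B}\delta_i\big)p_g$ for all $B\subseteq[n]$.
\end{lemma}
\begin{proof}
Drop the subscript $g$, and assume $p>0$, since otherwise the claim is trivial. Let $u_j=y_j/p$, so that $\|u\|_2=1$ and
$\langle u,z\rangle=\langle u,y\rangle+p\|u\|_1=p(1+\|u\|_1)$.
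Let $z^B$ be the vector of bids that defines $p^B$, with zeros in the coordinates of $B$. By Cauchy--Schwarz,
\[
\langle u,z^B\rangle-p^B\|u\|_1\ \le\ \big\|(z^B-p^B)^+\big\|_2\ =\ p^B,
\qquad\text{and hence}\qquad
\frac{p^B}{p}\ge\frac{\langle u,z^B\rangle}{\langle u,z\rangle}.
\]
For $j$ with $u_j>0$, let $(\mu_{ji})_i$ be given by Lemma~\ref{lem:sos} for $v_j$, and set
$\gamma_{ji}=\mu_{ji}/v_j(\s)+\mathbf 1[i=j]$. Then $\sum_i\gamma_{ji}\le2$. We claim that $z_j^B\ge z_j\big(1-\sum_{i\in B}\gamma_{ji}\big)$. For $j\in B$ the right-hand side is not positive. For $j\notin B$ the claim holds because $\zeta_j(w)/w$ is non-increasing, so $z_j^B\ge z_j\,v_j(\s^{-B})/v_j(\s)$. It remains to take $\delta_i=\sum_j u_jz_j\gamma_{ji}/\langle u,z\rangle$.
\end{proof}

\begin{lemma}\label{lem:feasible}
For every item $g$, the expected number of candidates satisfies $\sum_i c_{ig}\le7$.
\end{lemma}
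\begin{proof}
Drop the subscript $g$. If $p=0$, then all bids are $0$ and there are no candidates. Otherwise let $u_i=y_i/p$ and $\varphi_i=\sqrt{c_i}\in[0,1]$. Bidder $i$ is a candidate for every $R<\varphi_i$. So if $\varphi_i>0$, Lemma~\ref{lem:price} gives
\[
(1+\varphi_i)(1-\delta_i)\,p\ \le\ (1+\varphi_i)\,p^{\{i\}}\ \le\ z_i\ \le\ (1+u_i)\,p .
\]
Thus $\varphi_i\le u_i+2\delta_i$, which also holds when $\varphi_i=0$. Writing $S=\sum_i c_i$ and using $\|u\|_2=1$,
\[
S=\sum_i\varphi_i^2\le\sum_i\varphi_iu_i+2\sum_i\delta_i\le\sqrt S+4 .
\]
Therefore $S\le\big((1+\sqrt{17})/2\big)^2<7$.
\end{proof}

\subsection{The Shortlists Retain Enough Value}

\begin{lemma}\label{lem:lists}
The shortlists of Step 1 satisfy $\E\big[\sum_g\max_i z_{ig}^2\big]\ge\own/12$.
\end{lemma}
\begin{proof}
Fix a level $\lambda$. Write $H_i=H_i(\lambda)$, let $Z$ be the final value of $Z(\lambda)$, and let $Y(\lambda)$ be the union of the sets $H_i$ over bidders who are not scouts. Let $Q_i=O_i\cap K_i(\lambda,s_i)$ and $N(\lambda)=\sum_i|Q_i|$.

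The set $K_i(\lambda,s_i)$ is a prefix of the $(i,\lambda)$-order. Hence $H_i$ is a maximum independent subset of the items of $K_i(\lambda,s_i)$ that are outside $Z(\lambda)$ at the start of $i$'s turn. The set $Q_i\setminus Z$ is an independent subset of those items, so $|Q_i\setminus Z|\le|H_i|$. As the sets $Q_i$ are disjoint,
\[
N(\lambda)\le|Z|+\sum_i|H_i| .
\]
The set $H_i$ is determined before $i$'s coin is tossed, and the scouts' sets $H_i$ partition $Z$. So $\E|Z|=\frac12\E\sum_i|H_i|$, and $N(\lambda)\le3\,\E|Z|$.

For an item $g$, consider the first bidder $i$ with $g\in H_i$, if there is one. She is not a scout with probability $1/2$. Thus
$\Pr[g\in Y(\lambda)]\ge\frac12\Pr[g\in\bigcup_iH_i]\ge\frac12\Pr[g\in Z]$,
and we conclude that $\E|Y(\lambda)|\ge N(\lambda)/6$.

If $g\in Y(\lambda)$, then some bidder $i$ has $g\in L_i(\lambda)$ and $v_{ig}(\s)\ge\tilde v_{ig}(s_i)\ge\lambda$, so $z_{ig}^2\ge\lambda$. The largest member of a set of levels is at least half of their sum. Hence
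\[
\E\Big[\sum_g\max_i z_{ig}^2\Big]\ \ge\ \frac12\sum_\lambda\lambda\,\E|Y(\lambda)|\ \ge\ \frac1{12}\sum_i\sum_{g\in O_i}\ \sum_{\lambda\le\tilde v_{ig}(s_i)}\lambda\ \ge\ \frac{\own}{12},
\]
where the last step uses $\sum_{\lambda\le w}\lambda\ge w$.
\end{proof}

The term $\oth$ is handled by the sampling argument of~\cite{EFFGK19}. The \emph{blind mechanism} puts each bidder in a set $B$ independently with probability $1/2$. It allocates the items among the bidders of $B$ optimally for the values $v_{ig}(\s^{-B})$, and charges nothing.

\begin{lemma}\label{lem:blind}
The blind mechanism is universally truthful and has expected welfare at least $\oth/4$.
\end{lemma}
\begin{proof}
The reports of $B$ are not used, and the other bidders receive nothing. By monotonicity and optimality, the welfare is at least $\sum_{i\in B}\sum_{g\in O_i}v_{ig}(\s^{-B})$. Lemma~\ref{lem:sos} at the profile $\s^{-i}$ gives $\E[v_{ig}(\s^{-B})\mid i\in B]\ge v_{ig}(\s^{-i})/2$, and $\Pr[i\in B]=1/2$.
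\end{proof}

\subsection{Polynomial Time Implementation}\label{sec:poly}

The results above hold for arbitrary signal spaces $S_i\subseteq\R_+$. To measure running time, assume that each $S_i$ has at most $k$ elements and that values are integers in $[0,V]$. We count value queries, matroid independence queries, random draws and arithmetic operations, including square roots.

\begin{lemma}\label{lem:poly}
Mechanism~\ref{alg:scf} and the blind mechanism can be implemented in time polynomial in $n$, $m$, $\log k$ and $\log V$, with the same guarantees.
\end{lemma}
\begin{proof}
Use only the levels in $[1,V]$, leaving all other shortlists empty. This affects only the last step of Lemma~\ref{lem:lists}, and $\sum_{1\le\lambda\le w}\lambda\ge w$ holds for integers $w$. For each $i$, $g$ and $\lambda$, binary search finds the least $\theta$ with $\tilde v_{ig}(\theta)\ge\lambda$, if any, and sorting by it gives the $(i,\lambda)$-order. A clearing price is found by sorting the bids and solving at most $n$ quadratic equations. If $p_g^{\{i\}}>0$, then $c_{ig}=\min\big(1,(z_{ig}/p_g^{\{i\}}-1)^+\big)^2$, and otherwise $c_{ig}=\mathbf 1[z_{ig}>0]$. The conditional draw of $R$ is $\sqrt{c_{ig}U}$ for $U$ uniform in $[0,1]$. Demands are computed greedily. The blind mechanism solves one weighted matroid intersection problem~\cite{Edmonds79}.
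\end{proof}

\subsection{Putting it All Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Mechanism~\ref{alg:scf} is well defined by Lemma~\ref{lem:feasible} and truthful by Lemma~\ref{lem:truthful}. Let $C=63/4$ and $a=48(C+9)=1188$. By Lemmas~\ref{lem:margin}, \ref{lem:welfare} and~\ref{lem:lists}, its expected welfare is at least $\own/a$. Run it with probability $a/(a+4)$, and run the blind mechanism otherwise. The mixture is truthful. By Lemma~\ref{lem:blind} and~\eqref{eq:split}, its expected welfare is at least
\[
\frac{\own+\oth}{a+4}\ \ge\ \frac{\OPT}{1192}.
\]
Lemma~\ref{lem:poly} gives the running time.
\end{proof}

\section{Universal Truthfulness}\label{sec:universal}

Step 2 allocates each option according to the \emph{probability} of being a candidate, so Mechanism~\ref{alg:scf} is truthful only in expectation. We now give the option to an actual candidate. The candidates must then be unable to displace one another. We order the bidders by their random offsets, and hide from each bidder the signals of those who come after her. A bidder with a small offset needs accurate estimates, and she gets them because few bidders come after her.

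\paragraph{Adjusted Mechanism~\ref{alg:scf}.}
Let $\alpha=1/74$. Replace Step 2 by the following, independently for each item $g$.
\begin{enumerate}
\item Each bidder $i$ is \emph{active} with probability $\alpha$, and draws an independent copy $R_i$ of $R$. Ties have probability zero. For active $i$, let $B_i$ be the set of active bidders $j$ with $R_j\le R_i$, so that $i\in B_i$.
\item An active bidder $i$ is a \emph{candidate} if
$\zeta_{ig}\big(v_{ig}(\s^{-(B_i\setminus\{i\})})\big)>(1+R_i)\,p_g^{B_i}$.
\item The candidate $i$ with the largest $R_i$, if there is one, receives the option. Its price $\pi_{ig}$ is the supremum of $v_{ig}(\theta,\s_{-i})$ over the reports $\theta\in S_i$ at which she would not be a candidate, where $\sup\emptyset=0$.
\end{enumerate}

\begin{theorem}\label{thm:universal}
In the setting of Theorem~\ref{thm:main}, there is a universally truthful $O(1)$-approximation mechanism that can be implemented in polynomial time.
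\end{theorem}

\begin{proof}
Each item has at most one option holder, so the allocation is feasible. Fix all the coins. As before, scouts receive nothing, and the shortlists do not depend on the other reports. Let $i$ be a bidder who is not a scout. If she is active for $g$ and no bidder $j$ with $R_j>R_i$ is a candidate, post the price $\pi_{ig}$ to her. Otherwise post $\infty$. Every active $j$ with $R_j>R_i$ has $i\in B_j\setminus\{j\}$, so the posted price does not depend on $s_i$. If $v_{ig}(\s)$ exceeds the posted price, then she is a candidate by the definition of $\pi_{ig}$, and she holds the option. Conversely, any option she holds is at the posted price. She thus receives her demand at the posted prices, and Observation~\ref{obs:posted} gives universal truthfulness.

Lemma~\ref{lem:umargin} below shows that the new rule has the $1332$-margin property. Mixing with the blind mechanism as in the proof of Theorem~\ref{thm:main} gives the ratio $48(1332+9)+4$. Candidacy is monotone in the bidder's own report, so $\pi_{ig}$ can be found by binary search. The rest of the implementation is as in Section~\ref{sec:poly}.
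\end{proof}

We again begin by bounding the chance of seeing a candidate. For the rest of the section we fix an item and drop its subscript.

\begin{lemma}\label{lem:nocand}
For every shortlist system and profile, the probability that the adjusted rule has a candidate is at most $36\alpha$.
\end{lemma}
\begin{proof}
If $p=0$, there are no candidates. Otherwise let $u_j=y_j/p$, take $\delta$ from Lemma~\ref{lem:price}, and let $\Delta(r)$ be the sum of $\delta_j$ over the active bidders with $R_j\le r$. Then $\E[\Delta(r)]\le2\alpha r^2$. By Markov's inequality,
\[
\Pr\big[\exists\,\ell\in\mathbb Z_{\ge0}:\ \Delta(2^{-\ell})>2^{-\ell-3}\big]\ \le\ \sum_{\ell\ge0}2\alpha\,4^{-\ell}\,2^{\ell+3}\ =\ 32\alpha .
\]
Outside this event, $\Delta(r)\le r/4$ for all $r\in(0,1]$, so any candidate $j$ satisfies
\[
z_j>(1+R_j)(1-R_j/4)\,p\ \ge\ (1+R_j/2)\,p .
\]
This implies $R_j<2u_j$. The probability that some active bidder has $R_j<2u_j$ is at most $\sum_j4\alpha u_j^2=4\alpha$.
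\end{proof}

\begin{lemma}\label{lem:umargin}
The adjusted rule has the $1332$-margin property.
\end{lemma}
\begin{proof}
Fix a bidder $i$ with $y_i>0$, and write $y,z,\lambda$ for $y_i,z_i,\lambda_i$. Condition on $i$ being active and on $R_i=r\le y/(3z)$. The event that she is active with $R_i$ in this range has probability $\alpha y^2/(9z^2)$. We rule out two bad events.

The first is that some $j$ with $R_j>r$ is a candidate. Such a $j$ is also a candidate, under the same coins, in the instance where $i$ is deleted and her signal is fixed at $0$. By Lemma~\ref{lem:nocand} for that instance, this has probability at most $36\alpha$.

The second is that the hidden part of her value,
\[
\Gamma=v_i(\s^{-i})-v_i(\s^{-B_i}),
\]
exceeds $v_i(\s)\,y/(3z)$. Each other bidder is in $B_i$ with probability $\alpha r^2$. By Lemma~\ref{lem:sos} at the profile $\s^{-i}$, we have $\E[\Gamma]\le\alpha r^2v_i(\s)$. By Markov's inequality, this event has probability at most $\alpha$.

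Suppose that neither event occurs. Her threshold satisfies
\[
t=(1+r)\,p^{B_i}\le p+y/3=z-2y/3<\sqrt\lambda .
\]
Let $\theta$ be a report at which she is not a candidate, and let $w$ be the value $v_i$ at the profile obtained from $\s^{-B_i}$ by setting her signal to $\theta$. Then $\zeta_i(w)\le t<\sqrt\lambda$, so $w\le t\sqrt\lambda$ by~\eqref{eq:bid}. By SOS,
\[
v_i(\theta,\s_{-i})-v_i(\s^{-i})\le w-v_i(\s^{-B_i}),
\]
that is, $v_i(\theta,\s_{-i})\le w+\Gamma$. Hence $\pi_i\le t\sqrt\lambda+\Gamma$, and by~\eqref{eq:level},
\[
v_i(\s)-\pi_i\ \ge\ v_i(\s)\Big(1-\frac y{3z}\Big)-t\sqrt\lambda\ \ge\ \sqrt\lambda\,\Big(z-\frac y3-t\Big)\ \ge\ \frac{y\sqrt\lambda}3 .
\]
This is positive, so she is a candidate at her true signal. No bidder with a larger offset is a candidate, so she holds the option. The overall probability is at least
\[
\frac{\alpha y^2}{9z^2}\,(1-37\alpha)=\frac{y^2}{1332\,z^2}.\qedhere
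\]
\end{proof}

\end{document}
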